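\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\Xsm}{X^{\mathrm{sm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{Very free curves, stability, and the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tian's theorem that a separably uniruled variety of Picard number one is either separably rationally connected or has unstable tangent sheaf. Maximally free curves and faithfully flat descent are not needed: their place is taken by the trace of a finite separable field extension. We also show by an example that on a normal variety the Picard number in this theorem has to count Weil divisors.
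\end{abstract}

\maketitle

A variety may be covered by rational curves, and even have a rational curve through any two points, without these curves moving freely to first order. This happens in positive characteristic, and it is the reason for the separability conditions in the following definition. We work over an algebraically closed field $k$ of any characteristic, and points are closed points.

\begin{defn}
A variety $X$ is \emph{separably uniruled} if some family $u:\PP^1\times B\to X$ of non-constant maps is dominant and separable. It is \emph{separably rationally connected} if, for some family, the same holds for the induced map $\PP^1\times\PP^1\times B\to X\times X$.
\end{defn}

The first property can often be checked on lines or conics, while the second requires curves of large degree. Tian showed that semistability of the tangent sheaf bridges the two. His theorem \cite[Theorem 5]{Tian} is the second part of the following statement. A non-constant map $f:\PP^1\to\Xsm$ to the smooth locus is called \emph{free} if $f^*T_X$ is globally generated, and \emph{very free} if $f^*T_X$ is ample.

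\begin{thm}\label{thm:main}
Let $X$ be a normal projective variety such that $\Xsm$ is separably uniruled and $X$ is not separably rationally connected.
\begin{enumerate}
\item The sheaf $T_X$ has a non-zero torsion free quotient $\mcQ$ such that $c_1(\mcQ)$ has degree zero on every free curve.
\item If $X$ has Picard number one, then $T_X$ is unstable: for any ample divisor $H$, it has a subsheaf of strictly larger $H$-slope.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:picard}
The first Chern class of a sheaf on $X$ is a Weil divisor class, and the proof in \cite{Tian} applies the Picard number hypothesis to such classes. Accordingly, \emph{Picard number one} means here that every Weil divisor has the same degrees on complete curves in $\Xsm$ as some rational multiple of $H$. For $\QQ$-factorial $X$ this follows from $\dim N^1(X)_\QQ=1$, but we do not assume $\QQ$-factoriality. If only Cartier divisors are counted, then (2) is false; see Example \ref{ex:cartier}.
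\end{rem}

The proof in \cite{Tian}, and its later variant in \cite{ST}, rest on Shen's construction of a foliation \cite[Propositions 2.2 and 2.5]{Shen}. There one maximizes the rank of the ample part of $f^*T_X$ over all free curves, shows that at a given point this part is the same for all maximizing curves, forms a bundle of ample parts over a family of them, and brings it down to $X$ by faithfully flat descent. Below the subsheaf is defined directly on $X$. We never have to find its rank or its fibers, and its degree on an arbitrary free curve is computed by taking one trace.

We use the following textbook facts about free curves, none of which requires $\Xsm$ to be proper \cite[II.3.5, II.3.7, IV.1.9, IV.3.7]{Kollar96}.
\begin{itemize}
\item[(F1)] If $\Xsm$ is separably uniruled, it contains a free curve. If it contains a very free curve, then $X$ is separably rationally connected.
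\item[(F2)] The free curves form an open subscheme of $\Hom(\PP^1,\Xsm)$, on which the evaluation $f\mapsto f(0)$ is a smooth morphism.
\item[(F3)] A general deformation of a free curve misses a given closed subset of codimension at least two.
\end{itemize}

\begin{defn}
A \emph{free tree} is a map $g:C\to\Xsm$ from a connected projective nodal curve of arithmetic genus zero, which is free or constant on each component. It is \emph{rooted at $x$} if a smooth point $c\in C$ with $g(c)=x$ is given. A covector $\xi\in\Omega_X|_x$ \emph{extends} over this tree if $\xi=s(c)$ for some $s\in H^0(C,g^*\Omega_X)$. For $x\in\Xsm$, let
\[
Z_x\subset\Omega_X|_x
\]
be the subspace of covectors which extend over every free tree rooted at $x$.
\end{defn}

\begin{lem}\label{lem:trees}
Let $x\in\Xsm$.
\begin{itemize}
\item[(a)] If $f$ is a free curve with $f(0)=x$, then each $\xi\in Z_x$ is the value at $0$ of a section $s$ of $f^*\Omega_X$ such that $s(t)\in Z_{f(t)}$ for all $t$.
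\item[(b)] If $Z_x=0$, then $\Xsm$ contains a very free curve.
\end{itemize}
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The rational vector fields $v$ such that $v(x)$ is orthogonal to $Z_x$ for all $x$ in some dense open set form a vector space over $K=k(X)$. Let $\mcD\subset T_X$ be the saturated subsheaf with this generic fiber, and put $\mcQ=T_X/\mcD$. A basis of the vector space gives a dense open set $U\subset\Xsm$ on which $\mcQ$ is locally free and
\[
Z_x\subset\mcQ^\vee|_x\qquad(x\in U).
\]
By (F1) and Lemma \ref{lem:trees}(b) we have $Z_x\neq0$, so $\mcQ\neq0$. By the definition of $\mcD$,
\begin{equation}\tag{$*$}
\text{a rational section of $\mcQ$ orthogonal to $Z_x$ for general $x$ is zero.}
\end{equation}

Let $f$ be a free curve, and let $d$ be the degree of $c_1(\mcQ)$ on it. By (F3) we may assume that $f$ lies in the open set $X^\circ\subset\Xsm$ where $\mcQ$ is locally free. Then $f^*\mcQ$ is globally generated, so $d\geq0$. Suppose that $d>0$.

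A smooth morphism has sections \'etale locally on its image. So by (F2), after shrinking $U$, there are a connected finite \'etale cover $e:B\to U$ and a family $u:\PP^1\times B\to X^\circ$ of free deformations $f_b$ of $f$ with $f_b(0)=e(b)$. Put $L=k(B)$. On the generic member $\PP^1_L$ we have $\chi(u^*\mcQ(-1))=d>0$. Hence $u^*\mcQ$ has a non-zero section $w$ on $\PP^1_L$ with
\[
w(\infty)=0.
\]
Dividing by a power of the coordinate $t$, we may assume that $w(0)\in\mcQ_K\otimes_KL$ is non-zero. Since $L/K$ is separable, we can multiply $w$ by an element of $L$ so that one coordinate of $w(0)$, in a basis of $\mcQ_K$, has non-zero trace. Then
\[
v=\Tr_{L/K}w(0)
\]
is a non-zero rational section of $\mcQ$. Shrink $U$ so that $w$ is regular on $\PP^1\times B$, and write $w_b$ for its restriction to $\PP^1\times\{b\}$. Thus $v(x)=\sum_{e(b)=x}w_b(0)$ for $x\in U$.

Now take $x\in U$, $\xi\in Z_x$ and $b\in e^{-1}(x)$. Extend $\xi$ to a section $s$ of $f_b^*\Omega_X$ as in Lemma \ref{lem:trees}(a). It lies in the subbundle $f_b^*\mcQ^\vee$ over the non-empty open set $f_b^{-1}(U)$, hence everywhere. So $\langle s,w_b\rangle$ is a regular function on $\PP^1$. It vanishes at $\infty$, and therefore $\langle\xi,w_b(0)\rangle=0$. Summing over $b$ gives $\langle\xi,v(x)\rangle=0$, which contradicts $(*)$. Hence $d=0$.

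(2) By (F1) there is a free curve $f$. Replacing it by the normalization of its image, which is again free, we may assume that $df:\OO(2)\to f^*T_X$ is non-zero. So $c_1(T_X)$ has positive degree on $f$, and by (1), $c_1(\mcD)$ has the same degree. As the Picard number is one, the two classes are numerically the same positive multiple of $H$ on $\Xsm$. Let $n=\dim X$. General complete intersection curves lie in $\Xsm$, so
\[
c_1(\mcD)\cdot H^{n-1}=c_1(T_X)\cdot H^{n-1}>0.
\]
In particular $\mcD\neq0$. Since $\rank\mcD<n$, its slope is larger than that of $T_X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
On each component of a free tree, $g^*\Omega_X$ is a sum of line bundles of degree at most zero. So a section which vanishes at one point vanishes on the whole tree, and extensions of covectors are unique.

(a) Let $s$ be the extension of $\xi$ along $f$. Given $t\neq0$ and a free tree rooted at $f(t)$, attach its root to $\PP^1$ at $t$. The union, with root $0$, is a free tree, so $\xi$ extends over it. On $\PP^1$ this extension is $s$. Hence $s(t)$ extends over the given tree.

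(b) Since $\Omega_X|_x$ has finite dimension, there are finitely many free trees rooted at $x$ such that no non-zero covector extends over all of them. Attach their roots to distinct points of a $\PP^1$ mapped constantly to $x$. The result is a free tree $g:C\to\Xsm$ with $H^0(C,g^*\Omega_X)=0$.

We smooth it in the usual way \cite[II.7.6]{Kollar96}. Order the components $C_1,C_2,\ldots$ so that each after the first meets the union of the earlier ones in one point. Successive blow-ups of $\PP^1\times\Aff^1$ give a flat family $S\to\Aff^1$ with fiber $C$ over $0$ and $\PP^1$ elsewhere. The bundle $g^*T_X$ has a filtration with quotients $g^*T_X|_{C_1}$ and $g^*T_X|_{C_i}(-1)$ for $i>1$, so $H^1(C,g^*T_X)=0$. Therefore $\Hom_{\Aff^1}(S,\Xsm\times\Aff^1)$ is smooth over $\Aff^1$ at $[g]$ \cite[II.1.7]{Kollar96}, and every neighborhood of $[g]$ contains maps $f:\PP^1\to\Xsm$. By semicontinuity one of them has $H^0(\PP^1,f^*\Omega_X)=0$, which says that $f$ is very free.
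\end{proof}

\begin{rem}
The slope comparison in (2) is Tian's. Smoothing trees of free curves goes back to Koll\'ar, Miyaoka and Mori \cite{KMM}, and it was Shen \cite{Shen} who used gluing and semicontinuity to single out a subsheaf of $T_X$. Our $\mcD$ is another description of his foliation, although the proof does not use this. Sections of $\Omega_X$ on a curve with two components are used by Kanemitsu and Watanabe \cite[Section 3]{KW}, who also start from Shen's construction. The trace is a linear counterpart of Koll\'ar's device of joining conjugate curves along a contracted component \cite{Kollar99}.
\end{rem}

The application to complete intersections follows at once, by an argument of Starr and Tian.

\begin{cor}[{\cite[Theorem 3]{ST}, \cite[Corollary 9]{Tian}}]
Let $X$ be a smooth projective separably uniruled variety with $\operatorname{Pic}X\cong\mathbb{Z}$ and $H^0(X,\Omega_X^r)=0$ for $0<r<\dim X$. Then $X$ is separably rationally connected. This applies to every smooth separably uniruled complete intersection of dimension at least three.
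\end{cor}

\begin{proof}
Otherwise let $\mcQ$ be as in Theorem \ref{thm:main}, and let $r$ be its rank. We saw that $0<r<\dim X$. The line bundle $\det\mcQ$ has degree zero on a curve, so it is trivial, and $\bigwedge^rT_X\to\det\mcQ$ is a non-zero $r$-form. For complete intersections, the two hypotheses hold by \cite[IV, Corollary 3.2]{Hartshorne} and \cite[Th\'eor\`eme 1.5]{Deligne}.
\end{proof}

Since Theorem \ref{thm:main}(1) treats all free curves alike, Tian's result in higher Picard number needs no further deformation argument.

\begin{thm}[{\cite[Theorem 14]{Tian}}]
A smooth Fano variety $X$ is separably rationally connected if $T_X$ is semistable and the classes of free curves span $N_1(X)_\QQ$.
\end{thm}

\begin{proof}
Otherwise $T_X$, which has positive slope, has a non-zero torsion free quotient whose first Chern class is numerically trivial.
\end{proof}

We end with the example announced in Remark \ref{rem:picard}. It plays no part in the proofs above.

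\begin{ex}\label{ex:cartier}
In every positive characteristic there is a normal projective threefold $X$ whose Cartier divisors have rank one modulo numerical equivalence, such that $\Xsm$ is separably uniruled, $T_X$ is semistable, and $X$ is not even rationally connected.

Let $E_1,E_2$ be non-isogenous elliptic curves, for instance an ordinary and a supersingular one. Fix distinct points $p_1,p_2\in\PP^3$. The planes through $p_i$ form a plane in the dual projective space. Embed $E_i$ in it as a cubic, in such a way that $E_1\cap E_2=\emptyset$. Then
\[
W=\{(a_1,a_2,x)\in E_1\times E_2\times\PP^3: x\in a_1\cap a_2\}
\]
is a $\PP^1$-bundle over the abelian surface $A=E_1\times E_2$. The map $W\to\PP^3$ is finite except over the points $p_i$, and the fiber over $p_i$ is supported on a non-empty finite union of copies of $E_i$. Let $W\to X\to\PP^3$ be the Stein factorization. Then $X$ is normal and projective, and $W\to X$ contracts these curves and is an isomorphism elsewhere. So $\Xsm$ contains a $\PP^1$-bundle over a dense open subset of $A$. It is therefore separably uniruled, and $X$ is not rationally connected.

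Let $H$ and $A_i$ be the pull-backs of the hyperplane classes of $\PP^3$ and $E_i$. As $E_1$ and $E_2$ are not isogenous, $H,A_1,A_2$ span $N^1(W)_\QQ$. A Cartier divisor pulled back from $X$ has degree zero on the contracted copies of $E_1$ and $E_2$. So it is numerically a multiple of $H$, which is ample on $X$.

Finally, $W$ is cut out in $A\times\PP^3$ by divisors of classes $H+A_1$ and $H+A_2$. Thus on $W$ we have
\[
c_1(T_{W/A})=2H-A_1-A_2,\qquad H^3=A_1\cdot H^2=A_2\cdot H^2=9,
\]
and so $c_1(T_{W/A})\cdot H^2=0$. The sequence
\[
0\to T_{W/A}\to T_W\to\OO_W^{\oplus2}\to0
\]
shows that, away from finitely many points, $T_X$ is an iterated extension of line bundles of $H$-degree zero. Hence $T_X$ is semistable.
\end{ex}

\end{document}
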